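\documentclass[11pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{}
\renewcommand{\theassumption}{A\arabic{assumption}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hB}{\hat B}
\newcommand{\init}{\mathrm{init}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\off}{\mathrm{off}}
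\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator*{\argmin}{argmin}

\title{A Short Proof of the Likelihood Estimation Rate\\ for Sparse Linear Cyclic Causal Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"utter and Rigollet bounded the Frobenius error of a two-step penalized maximum likelihood estimator for sparse linear cyclic causal models observed under interventions. We give a short proof of their bound. An intervention makes the relevant change of variables block triangular, and this forces the negative log-likelihood to grow quadratically over the whole parameter space. The proof needs fewer samples, improves the dependence on the stability margin, and shows that localization can be omitted. We also make explicit a dependence of the second penalty level on the variances of the observations, which the original statement leaves out, and we show by example that it cannot be dropped.
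\end{abstract}

\section{Introduction}

Linear structural equation models are among the simplest causal models that can describe feedback. A vector $X\in\R^p$ is taken to solve
\[
X=B^*X+Z,\qquad Z\sim\cN(0,I),
\]
where the nonzero entries of $B^*$ are the edges of a directed graph that may contain cycles. The law of $X$ does not determine $B^*$ in general. Hyttinen, Eberhardt and Hoyer \cite{HEH12} showed that a completely separating family of interventions does determine it.

H\"utter and Rigollet \cite{HR19} turned this into a finite-sample guarantee. Suppose that $B^*$ has at most $d$ nonzero entries per row, that $\|B^*\|_\op\le1-\eta$, and that $n$ samples are spread over $E$ experiments. Their main theorem \cite[Theorem 7]{HR19} says that, for large $n$, a two-step penalized likelihood estimator has squared Frobenius error of order at most $pdE^2/(\eta^8n)$, up to a logarithm.

This note gives a simpler proof of that theorem. Let $\cL$ be the negative log-likelihood. We show that, with high probability,
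\begin{equation}\label{eq:intro}
\cL(B)-\cL(B^*)\ \ge\ \frac{\eta^2}{8}\|B-B^*\|_F^2-\phi\,\|B-B^*\|_1
\end{equation}
for \emph{every} $B$ with zero diagonal, where $\phi$ is a noise level of order $n^{-1/2}$. Each step of the estimator is then analyzed in a few lines. The only result that we import is Bernstein's inequality.

One point of the original statement needs correcting. The penalty level of the second step is printed without any dependence on $\eta$, although the noise that it must dominate can grow like $1/\eta$. We carry this factor explicitly, and we prove in Proposition~\ref{prop:counter} that the statement is false if the factor is replaced by an absolute constant. The estimator, the model assumptions, the sample size condition, the other tuning parameters and the conclusion all stay as in \cite{HR19}.

\subsection{Related work}

The only earlier proof that we know of is the original one \cite[Appendix E]{HR19}. It works with concentration matrices. A Taylor expansion and a convexity argument, following \cite{RBLZ08,LW13}, bound the likelihood in two regimes. Three further inequalities compare the error in the concentration matrices with the error in $B$. The lower bounds among them are quartic globally and quadratic only near $B^*$, which is why that proof needs a sparse analysis of the first step and three separate restrictions on the localization radius. Inequality \eqref{eq:intro} replaces all of this.

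Several of our ingredients have precedents. The idea of passing to $G=(B-B^*)(I-B^*)^{-1}$ and working with its off-diagonal entries is from \cite[Lemma 20]{HR19}. The block identity \eqref{eq:block} is an instance of the chain rule for the Kullback--Leibler divergence. The term that we keep from it is the squared residual of the linear equations behind the LLC method of \cite{HEH12}, and relations like \eqref{eq:compose} between causal effects in nested experiments appear there as well. Lemma~\ref{lem:curv} can thus be viewed as a quantitative form of their identifiability theorem in the present model. The last step of our proof is the usual basic inequality for the Lasso; see for example \cite{BRT09}. What is new here is the global quadratic bound obtained by combining these ingredients, and its consequences.

The paper \cite{HR19} also contains a minimax lower bound and an analysis of LLC. These are separate results, and we neither use nor revisit them. All references to its statements are to the arXiv version of June 2019.

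\subsection{Structure of the paper}

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:results} states the results. Appendix~\ref{app:proof} proves the upper bound. Appendix~\ref{app:counter} contains the counterexample, which plays no role in that proof. The form of Bernstein's inequality that we use is recorded in Appendix~\ref{app:tech}.

\subsection{Notation}

The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants only, and $[p]=\{1,\dots,p\}$. For matrices, $\langle M,N\rangle=\tr(M^\top N)$, the Frobenius and operator norms are $\|M\|_F$ and $\|M\|_\op$, and $\|M\|_1$ and $\|M\|_\infty$ are the entrywise $\ell^1$ and $\ell^\infty$ norms. We write $M_\off$ for $M$ with its diagonal set to zero. For $p\times p$ matrices we freely use
\[
\|M\|_1\le p\|M\|_F,\qquad \|M\|_\op\le p\|M\|_\infty,\qquad \|MN\|_F\le\|M\|_F\|N\|_\op .
\]
By convention, $-\log0=+\infty$.

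\section{Model and assumptions}\label{sec:model}

Let $p\ge2$, and let $\cB$ be the space of real $p\times p$ matrices with zero diagonal. An experiment $e$ splits $[p]$ into a set $\cJ_e$ of intervened nodes and its complement $\cU_e$. The corresponding coordinate projections are $J_e$ and $U_e=I-J_e$. The following assumptions are those of \cite{HR19}.

\begin{assumption}[Structure matrix]\label{a:matrix}
For some integer $1\le d\le p$ and some $\eta\in(0,1/2]$, the matrix $B^*\in\cB$ has at most $d$ nonzero entries in each row and satisfies $\|B^*\|_\op\le1-\eta$.
\end{assumption}

\begin{assumption}[Interventions]\label{a:exp}
The family $\cE$ of $E$ experiments is \emph{completely separating}: each ordered pair $i\ne j$ lies in $\cU_e\times\cJ_e$ for some $e\in\cE$.
\end{assumption}

\begin{assumption}[Noise]\label{a:noise}
The sample size $n$ is a multiple of $E$. The data are $X_k^e=(I-U_eB^*)^{-1}Z_k^e$ for $e\in\cE$ and $k\in[n/E]$, where the $Z_k^e$ are independent $\cN(0,I)$ vectors.
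\end{assumption}

Set $A=(I-B^*)^{-1}$ and $A_e=(I-U_eB^*)^{-1}$. By \ref{a:matrix} and the Neumann series,
\begin{equation}\label{eq:norms}
\|A\|_\op\le\eta^{-1},\qquad\|A_e\|_\op\le\eta^{-1},\qquad\|I-U_eB^*\|_\op\le2 .
\end{equation}
The covariance matrix in experiment $e$ is $A_eA_e^\top$. Hence the largest variance of an observed coordinate,
\[
\sigma^2=\max_{e\in\cE,\ j\in[p]}(A_eA_e^\top)_{jj},
\]
satisfies $\sigma\le\eta^{-1}$.

\section{Main results}\label{sec:results}

\subsection{The two-step estimator}

Let $\hat\Sigma^e=\frac En\sum_kX_k^e(X_k^e)^\top$ and $\Theta^e(B)=(I-U_eB)^\top(I-U_eB)$. Up to normalization, the negative log-likelihood is
\[
\cL(B)=\sum_{e\in\cE}\Big[\tr\big(\hat\Sigma^e\Theta^e(B)\big)-\log\det\Theta^e(B)\Big].
\]
The estimator of \cite{HR19} is defined by two global minimizations:
\begin{align*}
\hB_\init&\in\argmin_{B\in\cB}\Big\{\cL(B)+\lambda_\init\sum_{e\in\cE}\|\Theta^e(B)\|_1\Big\},\\
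\hB_\loc&\in\argmin_{B\in\cB,\ \|B-\hB_\init\|_F\le R_\loc}\Big\{\cL(B)+\lambda_\loc\|B\|_1\Big\}.
\end{align*}

\subsection{Statistical performance}

Given $\delta\in(0,1)$, write $L=\log(\mathrm{e}pE/\delta)$. Throughout, $C_0\ge1$ is the absolute constant of Lemma~\ref{lem:bern}.

\begin{theorem}\label{thm:main}
Assume \ref{a:matrix}--\ref{a:noise}. Let $\delta\in(0,1)$ and $0<r\le\eta$, and suppose that
\begin{equation}\label{eq:hyp}
n\ge256\,C_0^2\,\frac{p^2E^3L}{\eta^6r^2},\qquad 0\le\lambda_\init\le\frac{\eta^2r}{80\,pE}.
\end{equation}
Then the following hold with probability at least $1-\delta$.
\begin{enumerate}
\item[(i)] $\|\hB_\init-B^*\|_F\le r$.
\item[(ii)] If $R_\loc\in[r,\infty]$ and $\lambda_\loc\ge C_0\,\sigma\sqrt{E^2L/n}$, then
\[
\|\hB_\loc-B^*\|_F^2\le\frac{256\,pd\,\lambda_\loc^2}{\eta^4}.
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:proof}. The theorem of H\"utter and Rigollet is a special case.

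\begin{corollary}[{\cite[Theorem 7]{HR19}, with the scale of $\lambda_\loc$ made explicit}]\label{cor:HR}
Assume \ref{a:matrix}--\ref{a:noise}. Suppose that
\begin{equation}\label{eq:HRn}
n\gtrsim\Big(E^2\vee\frac1{\eta^4}\vee p^2\Big)\frac{p^2(d+1)^2E^3}{\eta^4}\,L
\end{equation}
and
\[
R_\loc\asymp\frac1{\sqrt E}\wedge\eta\wedge\frac1{\sqrt p},\qquad
\lambda_\init\asymp\sqrt{\frac{EL}n},\qquad
C_0\,\sigma\sqrt{\frac{E^2L}n}\le\lambda_\loc\lesssim\frac1{\eta^2}\sqrt{\frac{E^2L}n},
\]
where the constant in \eqref{eq:HRn} is large enough in terms of those in $R_\loc$ and $\lambda_\init$. Then, with probability at least $1-\delta$,
\begin{equation}\label{eq:HRrate}
\|\hB_\loc-B^*\|_F^2\lesssim\frac{p(d+1)E^2}{\eta^8\,n}\log(pE/\delta).
\end{equation}
\end{corollary}

\begin{proof}
Take $r=R_\loc\wedge\eta$. Then \eqref{eq:HRn} reads $n\gtrsim p^2(d+1)^2E^3L/(\eta^4r^4)$. Since $r\le\eta$, it gives $\sqrt{EL/n}\le c\,\eta^3r/(pE)$ with $c$ as small as we like, and this implies both conditions in \eqref{eq:hyp}. Now apply part (ii), noting that $L\le2\log(pE/\delta)$.
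\end{proof}

\begin{remark}
The choice $\lambda_\loc=C_0\eta^{-1}\sqrt{E^2L/n}$ is admissible for every $B^*$ satisfying \ref{a:matrix}, and it improves $\eta^8$ to $\eta^6$ in \eqref{eq:HRrate}. Taking $r=\eta$ and $R_\loc=\infty$ shows that the plain $\ell^1$-penalized maximum likelihood estimator has this rate as soon as $n\gtrsim p^2E^3L/\eta^8$. So the first step is not needed statistically. It may still help local optimization algorithms, as the experiments in \cite{HR19} suggest.
\end{remark}

\subsection{The scale of the second penalty}

In \cite{HR19}, the second penalty level is given as $\lambda_\loc\asymp\sqrt{E^2L/n}$. The symbol $\asymp$ is not defined there, and in the analysis of LLC it absorbs a power of $\eta$ \cite[Appendix D.2]{HR19}. If it may likewise absorb a factor $\eta^{-1}$ or $\eta^{-2}$ in $\lambda_\loc$, then Corollary~\ref{cor:HR} contains the theorem as printed. The same is true with absolute constants whenever $\sigma\lesssim1$, for instance when $\eta$ is bounded away from zero.

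The proof of \cite[Lemma 22]{HR19} in effect takes $\sigma\lesssim1$ for granted: it bounds the sub-Gaussian norms of the coordinates of $X_k^e$ using $\|I-U_eB^*\|_\op$, where the norm of the inverse is needed. With absolute constants and no bound on $\sigma$, the printed statement fails.

\begin{proposition}\label{prop:counter}
Let $\delta=1/2$ and $a\ge1$. There are $p$, $\eta$, $B^*$ and $\cE$ satisfying \ref{a:matrix} and \ref{a:exp}, with $d=1$ and $E=2\log_2p$, that have the following property. If, as $n\to\infty$, the tuning parameters satisfy $\lambda_\init\to0$, $\liminf R_\loc>0$ and $0\le\lambda_\loc\le a\sqrt{E^2L/n}$, then
\[
\liminf_{n\to\infty}\ \p\Big(\|\hB_\loc-B^*\|_F^2>a^2\,\frac{pE^2L}{\eta^8n}\Big)\ge\frac34 .
\]
\end{proposition}

The proof is in Appendix~\ref{app:counter}.

\appendix

\section{Proof of the upper bound}\label{app:proof}

\subsection{Notation and lemmas}

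For $B\in\cB$, put
\[
H=B-B^*,\qquad K_e=U_eHA_e,\qquad\text{so that}\qquad(I-U_eB)A_e=I-K_e .
\]
The randomness enters through
\[
W_e=\frac En\sum_{k}Z_k^e(Z_k^e)^\top-I,\qquad\Xi=\sum_eU_eW_eA_e^\top .
\]
For an $m\times m$ matrix $M$ with singular values $s_1,\dots,s_m$, let
\[
f(M)=\|M\|_F^2-m-\log\det(M^\top M)=\sum_i\big(s_i^2-1-\log s_i^2\big)\ \ge\ 0 .
\]
Since $\hat\Sigma^e=A_e(I+W_e)A_e^\top$, we have
\[
\tr\big(\hat\Sigma^e\Theta^e(B)\big)=\tr\big((I-K_e)(I+W_e)(I-K_e)^\top\big).
\]
Also $\det\Theta^e(B)=\det(I-K_e)^2\det\Theta^e(B^*)$ and $\sum_e\langle K_e,W_e\rangle=\langle H,\Xi\rangle$. Multiplying out gives the exact identity
\begin{equation}\label{eq:exact}
\cL(B)-\cL(B^*)=\sum_ef(I-K_e)-2\langle H,\Xi\rangle+\sum_e\tr(K_eW_eK_e^\top).
\end{equation}
The first lemma handles the first term on the right, and the second lemma handles the other two.

\begin{lemma}[Global curvature]\label{lem:curv}
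Under \ref{a:matrix} and \ref{a:exp}, every $B\in\cB$ satisfies
\[
\sum_ef(I-K_e)\ge\frac{\eta^2}4\|H\|_F^2 .
\]
\end{lemma}

\begin{lemma}[Stochastic error]\label{lem:noise}
Under \ref{a:matrix} and \ref{a:noise}, if $n\ge EL$, then with probability at least $1-\delta$,
\[
\max_e\|W_e\|_\infty\le\psi:=C_0\sqrt{EL/n}
\qquad\text{and}\qquad
2\|\Xi\|_\infty\le\phi:=\sigma\sqrt E\,\psi .
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

The condition on $n$ in \eqref{eq:hyp} says that $pE\psi\le\eta^3r/16$. In particular, $n\ge EL$ and $p\phi\le\eta^2r/16$. We work on the event of Lemma~\ref{lem:noise}.

\medskip\noindent\textbf{Growth of the likelihood.}
By \eqref{eq:norms}, the last sum in \eqref{eq:exact} is at most
\[
\sum_e\|W_e\|_\op\|K_e\|_F^2\le pE\psi\,\eta^{-2}\|H\|_F^2\le\frac{\eta^2}8\|H\|_F^2
\]
in absolute value. Moreover, $2|\langle H,\Xi\rangle|\le\phi\|H\|_1$. Lemma~\ref{lem:curv} therefore yields
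\begin{equation}\label{eq:growth}
\cL(B)-\cL(B^*)\ge\frac{\eta^2}8\|H\|_F^2-\phi\|H\|_1\qquad\text{for all }B\in\cB .
\end{equation}
Thus both objectives are coercive. They are also lower semicontinuous, so minimizers exist.

\medskip\noindent\textbf{Step 1, the initial estimator.}
Take $B=\hB_\init$ and $x=\|H\|_F$. Expanding $I-U_eB=(I-U_eB^*)-U_eH$ and using \eqref{eq:norms} gives $\|\Theta^e(B)-\Theta^e(B^*)\|_F\le4x+x^2$. The first objective is no larger at $B$ than at $B^*$, so \eqref{eq:growth} implies
\[
\frac{\eta^2}8x^2\le p\phi\,x+pE\lambda_\init(4x+x^2)\le\frac{\eta^2r}{80}(9x+x^2).
\]
Since $r\le1$, we get $10x^2\le9rx+x^2$, that is, $x\le r$. This proves (i).

\medskip\noindent\textbf{Step 2, the final estimator.}
By (i), $B^*$ is feasible in the second minimization. Take $B=\hB_\loc$, and let $H_S$ be the restriction of $H$ to the support $S$ of $B^*$, so that $|S|\le pd$. Comparing $B$ with $B^*$ and using \eqref{eq:growth} and $\phi\le\lambda_\loc$, we find
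\[
\frac{\eta^2}8\|H\|_F^2\le\lambda_\loc\big(\|H\|_1+\|B^*\|_1-\|B\|_1\big)\le2\lambda_\loc\|H_S\|_1\le2\lambda_\loc\sqrt{pd}\,\|H\|_F .
\]
This proves (ii). \qed

\subsection{Proof of Lemma~\ref{lem:curv}}

The rows of $K_e$ indexed by $\cJ_e$ vanish. If these indices are listed first, then
\[
I-K_e=\begin{bmatrix}I&0\\-(K_e)_{\cU_e,\cJ_e}&M_e\end{bmatrix}
\]
for a square matrix $M_e$. The lower left block contributes to the Frobenius norm but not to the determinant. Hence
\begin{equation}\label{eq:block}
f(I-K_e)=\|K_eJ_e\|_F^2+f(M_e)\ge\|K_eJ_e\|_F^2 .
\end{equation}

Next, $I-U_eB^*=J_e+U_eA^{-1}$, so $(I-U_eB^*)AJ_e=J_eAJ_e$. In other words,
\begin{equation}\label{eq:compose}
AJ_e=A_eJ_eAJ_e .
\end{equation}
For $G=HA$, this gives $U_eGJ_e=(K_eJ_e)AJ_e$, and so $\|U_eGJ_e\|_F\le\eta^{-1}\|K_eJ_e\|_F$. By \ref{a:exp}, every off-diagonal entry of $G$ appears in some $U_eGJ_e$. Together with \eqref{eq:block}, this shows that
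\[
\sum_ef(I-K_e)\ge\eta^2\sum_e\|U_eGJ_e\|_F^2\ge\eta^2\|G_\off\|_F^2 .
\]

Finally, $G-H=GB^*$, so $\|G-H\|_F^2\le\|G\|_F^2$. Expanding the square and recalling that $H$ has zero diagonal, we obtain
\[
\|H\|_F^2\le2\langle G,H\rangle=2\langle G_\off,H\rangle\le2\|G_\off\|_F\|H\|_F .
\]
Thus $\|G_\off\|_F\ge\|H\|_F/2$, and the lemma follows. \qed

\subsection{Proof of Lemma~\ref{lem:noise}}

The entries $(W_e)_{ij}$ and $\Xi_{ij}$ are the centered versions of
\[
\frac En\sum_k(Z_k^e)_i(Z_k^e)_j\qquad\text{and}\qquad\frac En\sum_{e,k}(U_eZ_k^e)_i(X_k^e)_j .
\]
Apply Lemma~\ref{lem:bern} with $t=L$, taking $(N,s)=(n/E,1)$ for the first sum and $(N,s)=(n,\sigma)$ for the second. There are at most $2p^2E$ entries in all, and each violates its bound with probability at most $2\exp(-2L)$. The total is at most $4p^2E\exp(-2L)\le\delta$. \qed

\section{Proof of Proposition~\ref{prop:counter}}\label{app:counter}

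The idea is that, when the variances are large, many more than $p$ entries of the score exceed the penalty level.

\medskip\noindent\textbf{Construction.}
Let $\eta=1/(16a)$ and $p=2^{4m}$, where $m$ is large in terms of $a$ and does not depend on $n$. Label the nodes by the binary strings of length $4m$. For each position $k$ and bit $b$, include the experiment that intervenes on $\{i:i_k=b\}$. This family is completely separating, and $E=8m$. Let $j'$ denote the string $j$ with its first bit flipped. Set $B^*_{jj'}=1-\eta$ for all $j$, and set all other entries to zero. Then \ref{a:matrix} holds with $d=1$. Each $A_e$ is block diagonal with blocks $\{j,j'\}$, and
\[
(A_e)_{jj}=\frac1{1-(1-\eta)^2}\ge\frac1{2\eta}\qquad\text{whenever }j,j'\in\cU_e .
\]
Write $\tau=a\sqrt{E^2L/n}$.

\medskip\noindent\textbf{Many entries of $\Xi$ are large.}
Let $V$ be the set of strings that begin with $m+1$ zeros, so that $|V|=p^{3/4}/2$. For $i<j$ in $V$,
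\[
\Xi_{ij}=\sum_{e:\,i\in\cU_e}\big[(W_e)_{ij}(A_e)_{jj}+(W_e)_{ij'}(A_e)_{jj'}\big].
\]
As $n\to\infty$, the entries above the diagonal of the symmetric matrices $\sqrt{n/E}\,W_e$ converge jointly in law to independent standard Gaussians. The unordered pairs $\{i,j\}$ and $\{i,j'\}$ that occur above are all distinct. Hence the variables $\sqrt{n/E}\,\Xi_{ij}$ converge jointly to independent centered Gaussians $N_{ij}$.

The $m$ experiments with $2\le k\le m+1$ and $b=1$ intervene on none of $i,j,j'$. So $N_{ij}$ has variance at least $m/(4\eta^2)=8a^2E$. Since $L=(1+o(1))\log p$ as $m\to\infty$, a standard Gaussian $g$ gives
\[
\p\big(|N_{ij}|>a\sqrt{EL}\big)\ge\p\big(|g|>\sqrt{L/8}\big)=p^{-1/16+o(1)} .
\]
The number of pairs with $|N_{ij}|>a\sqrt{EL}$ thus has mean at least $p^{23/16-o(1)}$, and its variance is at most its mean. By Chebyshev's inequality, for large $m$ it is at least $p^{5/4}$ with probability at least $3/4$. By the portmanteau theorem, the event
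\[
\Omega_n=\big\{|\Xi_{ij}|>\tau\text{ for at least }p^{5/4}\text{ pairs }i\ne j\big\}
\]
satisfies $\liminf_n\p(\Omega_n)\ge3/4$.

\medskip\noindent\textbf{Large entries force a large error.}
We regard $\cL$ as a function on $\cB$. Since $f(I-K)=\|K\|_F^2+\tr(K^2)+O(\|K\|_F^3)$ as $K\to0$, identity \eqref{eq:exact} gives $\nabla\cL(B^*)=-2\Xi_\off$. It also shows that, when all $W_e$ vanish, the Hessian at $B^*$ has operator norm at most $4E\eta^{-2}$. The Hessian is continuous in $(B,(W_e)_e)$ near $(B^*,0)$, and $W_e\to0$ in probability. So, with probability tending to one, $\nabla\cL$ is $5E\eta^{-2}$-Lipschitz on a fixed ball around $B^*$. Moreover, $\hB_\init\to B^*$ in probability, because Theorem~\ref{thm:main}(i) applies with arbitrarily small $r$ and failure probability once $n$ is large.

Suppose now that $\Omega_n$ occurs and that $\|\hB_\loc-B^*\|_F^2\le p\tau^2/\eta^8$. Outside an event of vanishing probability, $\hB_\loc$ then lies in the fixed ball, and $\|\hB_\loc-\hB_\init\|_F<R_\loc$. First-order optimality gives $\|\nabla\cL(\hB_\loc)\|_\infty\le\lambda_\loc\le\tau$. On the other hand, at least $p^{5/4}$ entries of $\nabla\cL(B^*)$ exceed $2\tau$ in absolute value. Therefore
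\[
p^{5/4}\tau^2\le\|\nabla\cL(\hB_\loc)-\nabla\cL(B^*)\|_F^2\le25E^2\eta^{-12}\,p\,\tau^2 .
\]
This is impossible for large $m$, since $p^{1/4}=2^m$ and $E=8m$. \qed

\section{Technical lemma}\label{app:tech}

\begin{lemma}[Bernstein's inequality for Gaussian products]\label{lem:bern}
There is an absolute constant $C_0\ge1$ with the following property. Let $(Y_k,Y_k')$, $k\in[N]$, be independent pairs of centered, possibly degenerate, Gaussian variables with $\E Y_k^2\le1$ and $\E(Y_k')^2\le s^2$. Then, for $0<t\le N$,
\[
\p\Big(\Big|\sum_{k=1}^N\big(Y_kY_k'-\E[Y_kY_k']\big)\Big|>\frac{C_0}2\,s\sqrt{Nt}\Big)\le2\exp(-2t).
\]
\end{lemma}

\begin{proof}
Each summand is centered and has sub-exponential norm $\lesssim s$ by \cite[Lemma 2.7.7]{Ver18}. By \cite[Theorem 2.8.1]{Ver18}, the sum exceeds $su$ in absolute value with probability at most $2\exp(-c\min(u^2/N,u))$, for an absolute constant $c>0$. Take $u=C_0\sqrt{Nt}/2$ with $C_0$ large, and use $\sqrt{Nt}\ge t$.
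\end{proof}

\end{document}
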